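# Provable Pathway Recovery in Sparsified Kolmogorov–Arnold Networks for Quantum State Tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

A Kolmogorov–Arnold network (KAN) trained on Pauli data can be inspected edge by edge, but its pathways need not follow the measurement physics. Recent simulations on three-qubit GHZ states found the expected 12 Pauli channels and the expected strongest pathways, with cross-routing among the weaker ones. Here we ask whether exact routing can be guaranteed. We introduce a capped pathway penalty and characterize all of its global minimizers, for any depth, any sufficient width, and arbitrary Lipschitz edge functions. With high probability, each minimizer retains exactly the channels that carry the targets, assigns every active hidden unit to one output, and has the correct sign on every pathway. The result holds for every stabilizer code under a mild condition on the training ensemble, and it tolerates small unknown nonlinearities in the detectors. For a fixed logical ensemble on $n$ physical qubits, $O(1)$ training states and $O(n)$ shots per channel suffice. This shot count is optimal for methods that ignore channel names. On the three-qubit benchmark, with its original 1400 states and 1000 shots, recovery has probability at least $0.995$. The proof uses an optimal-transport certificate, which also bounds the misrouting of an imperfectly trained network.

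## I. Introduction

Quantum state tomography turns measurement statistics into an estimate of a prepared state [1]. Neural networks can perform this step accurately [2], but accuracy does not show how a network combines its measurements. KANs place a learnable univariate function on each edge [3], so a route from an observable to a reconstructed variable can be examined directly.

Wu et al. [4] used this property to inspect three-qubit GHZ tomography. In their simulations, ablation selected the 12 relevant channels out of 63, and a regression on the network outputs returned the signed GHZ formulas. Routing was only partly correct. In their representative model, the fractions of the 12 strongest pathways starting from the correct Pauli group were $0.917$, $0.500$, and $0.333$ for the three outputs. They also noted that redundant channels make the sparse formula ambiguous. A related workflow reads formulas from pruned complex-valued KANs and compares them with analytic targets [5].

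Existing theory addresses neighboring questions. Dinh and Ho [6] prove asymptotic input-selection consistency for a fixed analytic network, which does not determine hidden routing. Fronzi [7] proves identifiability of shallow scalar-output analytic KANs when no outer function is a polynomial of degree at most two. This excludes the nearly linear regime of tomography. Ergen and Pilanci [8] characterize path-regularized ReLU networks by convex duality. We know of no earlier finite-sample guarantee for the channels, hidden routing, and signs of a trained KAN.

Our approach builds on several known ideas. These are path norms and the Lipschitz bounds they imply [9], Kantorovich–Rubinstein duality [10] and its use in learning [11], the square-root loss [12], dual witnesses for support recovery [13], and penalties that equalize correlated coefficients [14]. The new step is a coupling of training samples that is monotone in all redundant channels at once. It certifies optimality against every nonlinear network simultaneously. We make four contributions:

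1. We give a checkable condition on the training data under which every global minimizer has exact channels, pathways, and signs (Theorem 1).
2. We verify this condition for all stabilizer codes, with an optimal number of shots per channel (Theorem 2 and Proposition 5).
3. We verify it at the default sample sizes of Ref. [4] (Theorem 3).
4. We show that, under a nonlinear detector response, the fine-tuned KAN removes an error floor that every linear rule retains (Proposition 4).

Section II defines the model, the objective, and exact recovery. Section III states the results, and Sec. IV discusses their scope. The appendices contain the proofs.

## II. Methods

### A. KAN tomography framework

The network maps $p=4^n-1$ estimated Pauli expectations $x\in[-1,1]^p$ to outputs $f_1,\dots,f_d$, with $d\ge2$. It is layered and fully connected, and a non-input node $v'$ has value

$$h_{v'}=\sum_{v\to v'}\varphi_{vv'}(h_v).$$

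Each edge function ranges over a vector space of Lipschitz functions on $\mathbb R$ that contains the affine functions. Linearly extended splines are one example. The depth is arbitrary, and each hidden layer has at least $d$ units.

The score of an input–output pathway is the product of the Lipschitz constants of its edges. The aggregated score from channel $i$ to output $a$ is

$$A_{ia}=\sum_{\text{paths }i\to a}\ \prod_{\text{edges}}\operatorname{Lip}(\varphi_{vv'}). \tag{1}$$

This is the aggregated score of Ref. [4], with the Lipschitz constant as the edge strength.

### B. State families and Pauli-expectation representation

We consider families of states with targets $r_1,\dots,r_d\in[-1,1]$, disjoint nonempty channel groups $C_a$ of size $q_a$, and signs $\sigma_i=\pm1$, such that

$$\operatorname{Tr}(\rho P_i)=\sigma_i r_a\qquad(i\in C_a). \tag{2}$$

Every other channel has a constant expectation on the family and is called *null*. The learner is not given the groups or the signs. The canonical formula for target $a$ is

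$$u_a(x)=\frac1{q_a}\sum_{i\in C_a}\sigma_i x_i . \tag{3}$$

Every $[[n,k]]$ stabilizer code with $k\ge1$ has this structure [15]. A Pauli string that anticommutes with a stabilizer has expectation zero on code states. Any other string is, up to sign, a stabilizer times a logical Pauli operator. The targets are therefore the $d=4^k-1$ nontrivial logical expectations, and $q_a=2^{n-k}$.

The $n$-qubit GHZ family is the repetition code, with $k=1$. For $n=3$, in the convention of Ref. [4], Eq. (3) reads

$$\begin{aligned}
u_z&=\tfrac14(\mathrm{ZII}+\mathrm{IZI}+\mathrm{IIZ}+\mathrm{ZZZ}),\\
u_c&=\tfrac14(\mathrm{XXX}-\mathrm{XYY}-\mathrm{YXY}-\mathrm{YYX}),\\
u_s&=\tfrac14(-\mathrm{YXX}-\mathrm{XYX}-\mathrm{XXY}+\mathrm{YYY}).
\end{aligned}$$

### C. Data generation, noise models, and training objective

**Data generation.** We draw $M$ labelled states independently from an ensemble. Let $\nu_a>0$ be the standard deviation of $r_a$, and put $\nu=\min_a\nu_a$ and $y_a=(r_a-\mathbb Er_a)/\nu_a$. The *separation angle* $\alpha\in[0,\pi/2]$ is defined by

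$$\cos\alpha=\max_{a\ne a'}\mathbb E|y_ay_{a'}|. \tag{4}$$

By Cauchy–Schwarz, $\alpha>0$ unless two of the variables $|y_a|$ coincide almost surely. In particular, $\alpha>0$ for Haar-random logical states.

The *GHZ ensemble* of Ref. [4] has

$$(z,c,s)=(\cos\theta,\ \sin\theta\cos\phi,\ -\sin\theta\sin\phi),$$

with $\theta$ and $\phi$ independent and uniform on $[0,\pi]$ and $[-\pi,\pi]$. For every $n$, it has $\nu=1/2$ and $\cos\alpha=2/\pi$.

**Noise models.** Each input $x_{ji}$ is the average of $N$ outcomes $\pm1$ with mean $G_i(\operatorname{Tr}\rho_jP_i)$. Given the states, all outcomes are independent. The response $G_i:[-1,1]\to[-1,1]$ is unknown. Its difference quotients lie in $[\kappa_i(1-\eta),\kappa_i(1+\eta)]$, where $0<\kappa\le\kappa_i\le1$. This covers depolarization, channel-dependent gains and offsets, and mild saturation. *Ideal detectors* have $G_i(m)=m$.

**Training objective.** For $v\in\mathbb R^M$, write $\langle v\rangle$ for the training average, $\|v\|=\langle v^2\rangle^{1/2}$, and $\tilde v=v-\langle v\rangle$. We minimize $J=\sum_aJ_a$, where

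$$J_a=\|r_a-f_a\|+\sum_i w_i\big[\lambda A_{ia}+(A_{ia}-b_a)_+\big],\qquad w_i=\max\{\|\tilde x_i\|,\tau\}. \tag{5}$$

The parameters are a threshold $\lambda\in(0,1)$, a floor $\tau>0$, and caps $b_a>0$. The first penalty term removes pathways. The second discourages one channel from standing in for its whole group. We assume $g_a:=q_ab_a<1$. The choice $b_a=1/(2p)$ ensures this without knowledge of the groups.

### D. Post-training inspection analyses

Define the reference scores and the reference rule by

$$A^*_{ia}=b_a\mathbf 1\{i\in C_a\},\qquad f^*_a=\langle r_a\rangle+g_a\big(u_a-\langle u_a\rangle\big).$$

A network achieves **exact recovery** if the following three statements hold for every output $a$.

**(R1) Channels.** $A_{ia}=A^*_{ia}$ for all $i$. Zeroing a channel outside $C_a$ never changes $f_a$. Zeroing a channel $i\in C_a$ raises the training RMSE of $f_a$ by at least $\lambda w_ib_a$.

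**(R2) Pathways.** A hidden unit on a nonzero-score pathway to $a$ lies on no such pathway to another output. All nonzero-score pathways through it start in $C_a$.

**(R3) Signs and formula.** $f_a=f_a^*$ on the training inputs. Take training samples with the largest and smallest residual $r_a-f_a$. Every edge on a nonzero-score pathway to $a$ is affine between its arguments at these two samples. The product of the slopes along any such pathway from channel $i$ has sign $\sigma_i$.

Under exact recovery, the slope products from $i$ to $a$ sum to $\sigma_iA^*_{ia}$. Normalizing these sums to unit $\ell_1$ norm gives exactly Eq. (3). The formula is thus read from the edges, with no further regression.

## III. Results

### A. A certificate for channels, pathways, and formulas

We first ask which properties of a data set force exact recovery. Fix an output $a$, and suppose that $e=r_a-f_a^*$ is nonzero. Define

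$$T_{ia}=\frac1{\|e\|\,w_i}\times\begin{cases}\sigma_i\langle e\,x_i\rangle,& i\in C_a,\\ \langle|e|\,|\tilde x_i|\rangle,& i\notin C_a.\end{cases} \tag{6}$$

The certificate consists of two conditions.

**(C1) Ordering.** There is a $\Lambda\ge0$ such that $e_j-e_l>\Lambda$ implies $\sigma_i(x_{ji}-x_{li})>0$ for all $i\in C_a$, and

$$\langle|e|\,\mathbf 1\{|e|\le\Lambda\}\rangle\le\tfrac12\langle|e|\rangle .$$

**(C2) Margin.** $T_{ia}\ge\lambda+\Gamma$ for $i\in C_a$, and $T_{ia}\le\lambda-\Gamma$ for $i\notin C_a$.

**Theorem 1.** *Suppose that (C1) and (C2) hold for every output, with a common $\Gamma>0$.*

*(a) The minimum $J^*$ of $J$ is attained, and every global minimizer achieves exact recovery.*

*(b) Every network satisfies*

$$\sum_{i,a}w_i\,|A_{ia}-A^*_{ia}|\le\frac{J-J^*}{\Gamma}. \tag{7}$$

*(c) Call a hidden unit idle if all of its edge functions are zero. A local minimizer with an idle unit in every hidden layer is a global minimizer.*

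The proof is in Appendix A. Since the reference rule is affine, $J^*$ equals the minimum of Eq. (5) over affine rules, which is a convex program. Its solution also supplies the groups and signs needed to check (C1) and (C2).

Equation (7) therefore audits a network produced by any optimizer. For example, if $J-J^*<\Gamma\tau\min_ab_a/2$, then thresholding $A_{ia}$ at $b_a/2$ returns exactly $C_a$.

### B. Recovery for all stabilizer codes

We next ask how much data the certificate needs. Put $H=\max_a\max\{1,g_a/(1-g_a)\}$, so that $H=1$ when all $g_a\le1/2$.

**Theorem 2.** *There is a universal constant $K$ with the following property. Consider a family satisfying Eq. (2), an ensemble with $\alpha>0$, and detectors with $\eta\le\alpha/(7H)$. Choose $\tau=\kappa\nu/3$ and $\cos(\alpha/2)<\lambda<\cos(\alpha/3)$. For $\delta\in(0,1)$, suppose that*

$$M\ge\frac{K}{(\alpha\nu)^4}\ln\frac{2d}{\delta},\qquad N\ge\frac{KH^2}{(\kappa\alpha\nu^2)^2}\ln\frac{2pM}{\delta}. \tag{8}$$

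*Then, with probability at least $1-\delta$, all conclusions of Theorem 1 hold with*

$$\Gamma=\min\{\cos(\alpha/3)-\lambda,\ \lambda-\cos(\alpha/2)\}.$$

The proof is in Appendix B. The bounds do not depend on the depth, width, or spline grid.

For a fixed logical ensemble and fixed $\kappa$, $H$, and $\delta$, Eq. (8) gives $M=O(1)$ and $N=O(n)$ for every code. On the $n$-qubit GHZ ensemble, all $3\cdot2^{n-1}$ relevant channels are thus recovered, routed, and signed from a number of training states independent of $n$. With $H=1$, the detector slopes may vary by $\pm12\%$ around each channel's unknown gain.

The proof also applies to noiseless data. There the channels in a group agree up to sign, and the LASSO can keep a single representative [4]. Under Eq. (5), the symmetric formula is the only optimum.

### C. The three-qubit benchmark at its original size

The constant $K$ is large, so we treat the setting of Ref. [4] separately.

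**Theorem 3.** *Take the three-qubit GHZ ensemble, ideal detectors, $M=1400$, and $N\ge1000$. Set $\lambda=0.975$, $\tau=0.1$, and $b_a=1/16$. With probability at least $0.995$, all conclusions of Theorem 1 hold with $\Gamma=0.015$.*

The proof is in Appendix C. The theorem includes the $63$–$6$–$3$ architecture of Ref. [4]. Table I compares the two results.

**Table I.** Earlier observations and present guarantees. The training objectives differ.

| | Ref. [4] | This work |
|---|---|---|
| Evidence | Simulation | Proof, for all global minimizers |
| States | Three-qubit GHZ | Any stabilizer code |
| Architecture | $63$–$6$–$3$ | Any depth, any width $\ge d$ |
| On-target pathways | Top four per output; as few as $1/3$ of the top twelve | All nonzero pathways |
| Signs | Regression on the outputs | Correct on each pathway |
| Detector response | Linear | Unknown, mildly nonlinear |

### D. Reconstruction accuracy and linear baselines

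The penalty shrinks the output by $g_a$, and the readout of Sec. II D removes this factor. We then fine-tune a pruned KAN with one hidden unit $u_a$ per output.

For ideal detectors, $u_a$ is already unbiased, with variance $(1-r_a^2)/(q_aN)$. For a stabilizer code, this equals the Cramér–Rao bound for these measurements over mixed code states. Indeed, the Fisher matrix is diagonal with entries $q_aN/(1-r_a^2)$.

For an unknown response, we also fit the output edge. Let $\psi_a$ be the piecewise-linear interpolant through the points $(u_a(x_j),r_{ja})$. Labels are averaged at ties, and $\psi_a$ is constant beyond the extreme points.

**Proposition 4.** *(a) For a fresh state from the ensemble, with the expectation taken over training and test data,*

$$\mathbb E\big(\psi_a(u_a)-r_a\big)^2\le\frac1{\kappa^2(1-\eta)^2}\left(\frac{24}{M+1}+\frac9{q_aN}\right). \tag{9}$$

*Under the hypotheses of Theorem 2, using the learned readout in place of $u_a$ adds at most $4\delta$.*

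*(b) On the GHZ ensemble with $G_i(m)=m-\eta m^3/3$ and $0<\eta<1$, every affine function of the $p$ inputs has mean-squared error at least $\eta^2/288$ for $z$. This holds for all $n$ and $N$.*

The proof is in Appendix D. Part (b) covers OLS, ridge, LASSO, and elastic net. The fine-tuned KAN therefore outperforms all of them once the data set is large enough. Reference [4] suggested measurement distortion as a setting in which neural models could become useful.

### E. Controls and boundary conditions

**Shot complexity.** Call a channel selector *name-blind* if permuting the input channels permutes its output accordingly, in distribution. This is the property probed by the shuffled-input control of Ref. [4]. The objective (5) has the same symmetry.

**Proposition 5.** *Take an $[[n,k]]$ code with $1\le k<n$ and ideal detectors. If $MN\le2n-3$, every name-blind selector fails to return $\bigcup_aC_a$ with probability at least $0.49$.*

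The proof is in Appendix D. Together with Theorem 2, it shows that the optimal total number of training shots per channel is $\Theta(n)$ for such selectors.

**Need for a pathway penalty.** Consider a KAN with hidden units $u_z+u_c$, $u_z-u_c$, and $u_s$. It can output $u_z$ and $u_c$ as the half-sum and half-difference of the first two units. This network computes the canonical formulas exactly, so it passes every input–output test. Yet each Z-type channel has score $1/4$ to $c$, the same as the correct channels. Accuracy, ablation, and formula fitting therefore cannot establish (R2).

## IV. Discussion

### A. What the theorems demonstrate

The channel, pathway, and formula probes of Ref. [4] are separate pieces of evidence. Under Eq. (5), they all follow from a single certificate. The optimal first-stage network is affine on the training data, although it may use arbitrarily flexible edges. Sparse linear regression can also find the support. What the theorems add is that no optimal nonlinear network hides a different internal computation behind the same support.

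### B. Scope and limitations

The guarantees concern Eq. (5), which differs from the training objective of Ref. [4]. They do not describe the particular networks trained there. We do not prove that Adam or LBFGS reaches a minimizer. Theorem 1 instead excludes spurious local minima with idle units and provides a test after training.

The explicit bounds of Theorem 3 cover three of the four shot counts in Ref. [4], but not $N=500$. Shot counts are per channel, and the input still has $4^n-1$ channels. Proposition 5 does not apply to methods that exploit the multiplication rules of Pauli strings. Finally, the reconstruction concerns the targets $r_a$ and does not detect leakage out of the family.

### C. Outlook

Two extensions remain open. One is to families in which a channel depends on several targets, so that the correct pathways overlap. The other is to a few shots per state and many states, where individual samples no longer satisfy the ordering condition.

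## V. Conclusion

A capped pathway penalty makes the internal structure of a tomographic KAN provably correct. Every global minimizer selects the logical Pauli groups, routes them through disjoint hidden units, and carries the signs of the canonical formulas. This holds for all stabilizer codes with $O(n)$ shots per channel, and at the default sample sizes of the three-qubit GHZ benchmark.

## Data and Code Availability

This work is analytical. No simulations were run and no data were generated.

## Appendix A: Transport certificate

This appendix proves Theorem 1. Fix an output $a$ and drop its index from $A$, $T$, $b$, $r$, and $f$. Note that $\langle e\rangle=0$ and, by Cauchy–Schwarz, $T_i\le1$. Also $\Gamma\le\lambda$, because $T_i\ge0$ for the channels outside $C_a$.

### 1. Monotone coupling

Give sample $j$ the mass $|e_j|/(M\|e\|)$. The samples with positive and with negative residual have the same total mass $m>0$. Call a sample *near* if $|e_j|\le\Lambda$ and *far* otherwise. Let $m_+$ and $m_-$ be the masses of the near positive and near negative samples. By (C1), $m_++m_-\le m$.

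Transport

- mass $m_+$ from near positive to far negative samples,
- mass $m_-$ from far positive to near negative samples, and
- mass $m-m_+-m_-$ from far positive to far negative samples.

Within each block, distribute the mass in proportion to the product of the sample masses. This gives a coupling $\gamma_{jl}\ge0$ of the positive and negative masses. Each coupled pair contains a far sample, so $e_j-e_l>\Lambda$. The marginals give

$$\frac{\langle ev\rangle}{\|e\|}=\sum_{j,l}\gamma_{jl}(v_j-v_l)\qquad(v\in\mathbb R^M). \tag{A1}$$

For $i\in C_a$, (C1) gives $|x_{ji}-x_{li}|=\sigma_i(x_{ji}-x_{li})$ on coupled pairs. For the other channels, use $|x_{ji}-x_{li}|\le|\tilde x_{ji}|+|\tilde x_{li}|$. In both cases,

$$\sum_{j,l}\gamma_{jl}|x_{ji}-x_{li}|\le w_iT_i . \tag{A2}$$

### 2. Lower bound on the objective

For two inputs $x$ and $x'$, let $S_{vv'}$ be the secant slope of $\varphi_{vv'}$ between its two arguments. Set it to zero if the arguments coincide. Then $|S_{vv'}|\le\operatorname{Lip}(\varphi_{vv'})$, and induction over the layers gives

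$$f(x)-f(x')=\sum_i(x_i-x_i')\sum_{\text{paths }i\to a}\prod S_{vv'}\ \le\ \sum_iA_i|x_i-x_i'|. \tag{A3}$$

Equations (A1)–(A3) imply $\langle ef\rangle/\|e\|\le\sum_iw_iT_iA_i$. By Eq. (6), $\langle ef^*\rangle/\|e\|=\sum_iw_iT_iA_i^*$. Since $r-f=e+f^*-f$,

$$\|r-f\|\ \ge\ \frac{\langle e(r-f)\rangle}{\|e\|}\ \ge\ \|e\|-\sum_iw_iT_i(A_i-A_i^*). \tag{A4}$$

Put $J_a^*=\|e\|+\lambda\sum_iw_iA_i^*$. Adding the penalty to Eq. (A4) gives

$$J_a-J_a^*\ge\sum_iw_i\big[(\lambda-T_i)(A_i-A_i^*)+(A_i-b)_+\big].$$

Each bracket is at least $\Gamma|A_i-A_i^*|$. For $i\notin C_a$, and for $i\in C_a$ with $A_i\le b$, this follows from (C2). For $i\in C_a$ with $A_i>b$, the bracket equals $(1+\lambda-T_i)(A_i-b)$, and $1+\lambda-T_i\ge\lambda\ge\Gamma$.

A network with one affine chain of hidden units per output realizes $f^*$ with scores $A^*$. Hence $J^*=\sum_aJ_a^*$, and part (b) follows.

### 3. Structure of the minimizers

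At a global minimizer, part (b) gives $A=A^*$. Both inequalities in Eq. (A4) are then equalities. Thus $r-f$ is a nonnegative multiple of $e$ with norm $\|e\|$, and so $f=f^*$ on the training inputs.

*(R1).* If $A_i=0$, Eq. (A3) shows that $f$ does not depend on $x_i$. Zeroing $i\in C_a$ amounts to making its outgoing edges constant. This sets $A_i=0$ and preserves the other scores. By Eq. (A4), the RMSE rises by at least $w_iT_ib\ge\lambda w_ib$.

*(R2).* Suppose a hidden unit has a nonzero-score route from channel $i$ and a nonzero-score route to output $a$. Joining them gives $A_{ia}>0$, so $i\in C_a$. The groups are disjoint, so the output is unique.

*(R3).* The extreme residuals differ by more than $\Lambda$, because a coupled pair exists. For these two samples, $\sigma_i(x_i-x_i')>0$ on $C_a$, and $f=f^*$ makes Eq. (A3) an equality. Every nonzero-score pathway from $i$ must therefore satisfy

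$$\prod S_{vv'}=\sigma_i\prod\operatorname{Lip}(\varphi_{vv'}).$$

This gives the sign. It also shows that each edge attains its Lipschitz constant between its two arguments, which forces it to be affine there. Part (a) follows.

### 4. Local minimizers

This step adapts the idle-unit argument of Haeffele and Vidal [16]. Suppose that $J_a>J_a^*$, and let $D$ be the number of edge layers. For $t\in(0,1)$, multiply the existing edges into output $a$ by $1-t$. Use the idle units to add an affine chain computing $tf^*$, with the slopes in each layer scaled by $t^{1/D}$.

The new network converges edgewise to the old one as $t\to0$, and its other outputs and their scores are unchanged. Output $a$ becomes $(1-t)f+tf^*$, with scores $(1-t)A+tA^*$. Equation (5) is convex in $(f,A)$, so the new value is at most $(1-t)J_a+tJ_a^*<J_a$. The original network was therefore not a local minimizer. ∎

## Appendix B: Sample-complexity analysis

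This appendix proves Theorem 2. We use three standard bounds [17].

- **Hoeffding.** For $M$ independent variables in an interval of length $\ell$, a one-sided deviation $x$ of the average has probability at most $e^{-2Mx^2/\ell^2}$.
- **Bernstein.** If $Y-\mathbb EY\le B$ and $\operatorname{Var}Y\le V$, an upward deviation $x$ of the average has probability at most $e^{-Mx^2/(2V+2Bx/3)}$.
- **Sub-Gaussian variables.** If $\mathbb Ee^{tX}\le e^{Vt^2/2}$ for all $t$, we say that $X$ has proxy $V$. Then $\Pr(X\ge x)\le e^{-x^2/2V}$ and $\mathbb Ee^{X^2/4V}\le\sqrt2$.

Let $\xi_{ji}=\sigma_i[x_{ji}-G_i(\operatorname{Tr}\rho_jP_i)]$, with $\sigma_i=1$ on null channels. Given the states, these errors are independent with proxy $1/N$. Write $\bar\xi$ for their average over $C_a$.

Angles between vectors in $\mathbb R^M$ obey the triangle inequality, and $\angle(|v|,|v'|)\le\angle(v,v')$. If $\|v-v'\|\le\beta\|v'\|$ with $\beta<1$, then $\angle(v,v')\le\arcsin\beta$.

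### 1. Concentration

Put $\vartheta=\alpha^2/200$ and $\varepsilon=\kappa\alpha\nu^2/(120H)$. There are at most $2d^2$ averages of the forms $\langle y_a\rangle$, $\langle y_a^2\rangle$, and $\langle|y_ay_{a'}|\rangle$. Each involves a variable with range at most $4/\nu^2$. For large enough $K$, Eq. (8) and a union bound give the following with probability at least $1-\delta$: all these averages are within $\vartheta$ of their means, and all $|\xi_{ji}|\le\varepsilon$.

On this event, $\|\tilde y_a\|^2\ge1-2\vartheta$, so $\|\tilde r_a\|\ge\nu/2$. For $a\ne a'$,

$$\langle|\tilde y_a\tilde y_{a'}|\rangle\le\cos\alpha+\vartheta+2\vartheta\sqrt{1+\vartheta}+\vartheta^2\le\cos\alpha+4\vartheta .$$

Hence $\cos\angle(|\tilde r_a|,|\tilde r_{a'}|)\le\cos\alpha+8\vartheta$. The bound $\sin x\ge2x/\pi$ gives

$$\cos\tfrac{5\alpha}6-\cos\alpha=2\sin\tfrac{11\alpha}{12}\sin\tfrac\alpha{12}\ge0.06\,\alpha^2>8\vartheta .$$

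It follows that

$$\angle(|\tilde r_a|,|\tilde r_{a'}|)\ge5\alpha/6. \tag{B1}$$

### 2. Margin condition

Put $\beta=\sin(\alpha/6)$, so that $0.164\,\alpha\le\beta<0.26$. Our assumptions give

$$H\Big(\eta+\frac{2\varepsilon}{\kappa\nu}\Big)\le\frac\alpha7+\frac\alpha{60}\le\beta .$$

For $i\in C_a$, write $\sigma_ix_i=F_i(r_a)+\xi_i$, where $F_i(r)=\sigma_iG_i(\sigma_ir)$. The function $F_i(r)-\kappa_ir$ is $\kappa_i\eta$-Lipschitz. An $L$-Lipschitz map multiplies a standard deviation by at most $L$, so

$$\|\sigma_i\tilde x_i-\kappa_i\tilde r_a\|\le\kappa_i\eta\|\tilde r_a\|+\varepsilon\le(\beta/H)\,\kappa_i\|\tilde r_a\|. \tag{B2}$$

Let $\bar\kappa$ be the mean gain on $C_a$, and put $t=1-g_a\bar\kappa$. Then $g_a\le tH$. Averaging Eq. (B2) over $C_a$ and using $e=\tilde r_a-g_a\tilde u_a$ gives

$$\|e-t\tilde r_a\|\le\beta t\|\tilde r_a\|. \tag{B3}$$

Thus $e\neq0$, and both $e$ and $\sigma_i\tilde x_i$ lie within angle $\alpha/6$ of $\tilde r_a$. Also $\|\tilde x_i\|\ge0.37\kappa\nu>\tau$, so $w_i=\|\tilde x_i\|$ on all non-null channels. There are three cases.

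- For $i\in C_a$, $T_{ia}\ge\cos(\alpha/3)$.
- For $i\in C_{a'}$ with $a'\ne a$, Eq. (B1) gives $\angle(|e|,|\tilde x_i|)\ge5\alpha/6-\alpha/3$. Hence $T_{ia}\le\cos(\alpha/2)$.
- For null $i$, $T_{ia}\le\varepsilon/\tau<0.04<\cos(\alpha/2)$.

This proves (C2).

### 3. Ordering condition

Up to a constant, $e=\Phi(r_a)-g_a\bar\xi$, where $\Phi(r)=r-b_a\sum_{i\in C_a}F_i(r)$. The difference quotients of $\Phi$ lie in $[t(1-\beta),t(1+\beta)]$.

Suppose that $\sigma_i(x_{ji}-x_{li})\le0$ for some $i\in C_a$. Then $r_{ja}-r_{la}\le2\varepsilon/(0.74\kappa)$, and so

$$e_j-e_l\le1.26\,t\,\frac{2\varepsilon}{0.74\kappa}+2g_a\varepsilon\le\frac{6tH\varepsilon}{\kappa}=\frac{t\alpha\nu^2}{20}=:\Lambda .$$

This proves the implication in (C1). Since $|r_a|\le1$, Eq. (B3) gives

$$\langle|e|\rangle\ge\langle er_a\rangle=\langle e\tilde r_a\rangle\ge t(1-\beta)\|\tilde r_a\|^2\ge0.185\,t\nu^2\ge2\Lambda .$$

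Finally, $\langle|e|\mathbf 1\{|e|\le\Lambda\}\rangle\le\Lambda$, which completes (C1). ∎

## Appendix C: Explicit bounds for the GHZ benchmark

This appendix proves Theorem 3. Here $g_a=1/4$. Since (C1) and (C2) are unaffected by rescaling $e$, we work with

$$e'=\tfrac43e=\tilde r_a-\tfrac13\big(\bar\xi-\langle\bar\xi\rangle\big).$$

### 1. Ensemble moments

The targets have mean zero, with $\nu_z^2=1/2$ and $\nu_c^2=\nu_s^2=1/4$. The moment generating function of $z$ is the Bessel function $I_0(t)$, and that of $c$ or $s$ is $I_0(t/2)^2$. Because $I_0(t)\le e^{t^2/4}$, each $y_a$ has proxy $1$.

Direct integration gives $\operatorname{Var}y_a^2\le5/4$. For $Y=|y_cy_s|$, it gives $\mathbb EY=2/\pi$, $\mathbb EY^2=3/4$, and $Y\le2$. For the two pairs involving $z$, the corresponding values are $4\sqrt2/\pi^2$, $1/2$, and $\sqrt2$. Every pair thus has $\mathbb EY\le2/\pi$, $\operatorname{Var}Y\le0.35$, and $Y-\mathbb EY\le1.37$.

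Let $\chi_R(r)$ equal $|r|$ if $|r|>R$ and $-|r|$ otherwise, and put $\ell^2=1-R^2$. Integrating over $\phi$ and bounding the density of $z$ below by $(1+z^2/2)/\pi$ gives

$$\mathbb E\big[|c|\mathbf 1\{|c|>R\}\big]=\frac2\pi\,\mathbb E\sqrt{(\ell^2-z^2)_+}\ge\frac{\ell^2}\pi\Big(1+\frac{\ell^2}8\Big).$$

Since $\mathbb E|c|=4/\pi^2$, we obtain $\mathbb E\chi_{0.44}(c)\ge0.159$. The same holds for $s$. For $z$, we have $\mathbb E\chi_R(z)=(2/\pi)(2\ell-1)$, which exceeds $0.48$ at $R=0.47$. Set $R_c=R_s=0.44$ and $R_z=0.47$.

### 2. The good event

Table S1 lists the events that we require. Their failure probabilities sum to less than $0.005$.

**Table S1.** Each event is required for all indices, and the bounds include the union over those indices.

| Event | Method | Failure bound |
|---|---|---|
| $\lvert\langle y_a\rangle\rvert\le0.11$ | Proxy $1/M$ | $6e^{-8.4}$ |
| $\langle y_a^2\rangle\ge0.875$ | Bernstein for $-y_a^2$, $B=1$ | $3e^{-8.4}$ |
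| $\langle\lvert y_ay_{a'}\rvert\rangle\le2/\pi+0.066$ | Bernstein | $3e^{-8}$ |
| $\langle\chi_{R_a}(r_a)\rangle\ge\mathbb E\chi_{R_a}(r_a)-0.09$ | Hoeffding, range $1.47$ | $3e^{-10}$ |
| $\lVert\xi_i\rVert\le0.04$ | Markov for $e^{NM\lVert\xi_i\rVert^2/4}$ | $63(\sqrt2e^{-0.4})^{1400}$ |
| $\lvert\bar\xi_j\rvert\le0.09$ | Proxy $1/(4N)$ | $8400\,e^{-16.2}$ |
| $\xi_{ji}-\xi_{li}+\frac13(\bar\xi_j-\bar\xi_l)\ge-0.34$ for $i\in C_a$ | Proxy $43/(18N)$ | $12\cdot1400^2e^{-24}$ |

In the last row, the proxy is $2[(13/12)^2+3/12^2]/N$.

### 3. Margin condition

On the good event, $\cos\angle(|r_a|,|r_{a'}|)\le0.8031$, so this angle is at least $0.638$. Centering rotates each label vector by at most $\arcsin(0.11/\sqrt{0.875})<0.118$. Therefore $\angle(|\tilde r_a|,|\tilde r_{a'}|)\ge0.402$. We also have

$$\|\tilde r_a\|\ge\tfrac12\sqrt{0.875-0.11^2}>0.464 .$$

For $i\in C_a$, the noise bound gives $\angle(\sigma_i\tilde x_i,\tilde r_a)\le0.087$, $\angle(e',\tilde r_a)\le0.029$, and $\|\tilde x_i\|>\tau$. The three cases of Appendix B become

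- $T_{ia}\ge\cos0.116>0.99$ for $i\in C_a$,
- $T_{ia}\le\cos0.286<0.96$ for $i$ in another group, and
- $T_{ia}\le0.04/\tau=0.4$ for null $i$.

This is (C2) with $\lambda=0.975$ and $\Gamma=0.015$.

### 4. Ordering condition

The expression in the last row of Table S1 equals $\sigma_i(x_{ji}-x_{li})-(e'_j-e'_l)$. Hence the implication in (C1) holds for $e'$ with $\Lambda=0.34$. Moreover,

$$|e'_j-r_{ja}|\le0.11\nu_a+\tfrac13(0.09+0.04)\le R_a-0.34 .$$

So $|r_{ja}|>R_a$ implies $|e'_j|>0.34$. It follows that, for every sample,

$$\chi_{0.34}(e'_j)\ge\chi_{R_a}(r_{ja})-|e'_j-r_{ja}| .$$

The average of the last term is at most $0.11\nu_a+0.04/3$. This is below $0.069$ for $c$ and $s$, and below $0.092$ for $z$. The average of $\chi_{R_a}(r_a)$ is at least $0.069$ and $0.39$, respectively. Thus $\langle\chi_{0.34}(e')\rangle\ge0$, which is the mass inequality in (C1). ∎

## Appendix D: Fine-tuning and lower bounds

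### 1. Proof of Proposition 4

For part (a), we use an exchangeability argument of the kind introduced by Stone [18]. Drop the index $a$, and give the test sample index $0$. We have $u=\bar F(r)+\bar\xi$, where $\bar F$ has difference quotients at least $\kappa_0=\kappa(1-\eta)$, and $\mathbb E\bar\xi^2\le1/(qN)$. Hence

$$(r_j-r_0)^2\le3\kappa_0^{-2}\big[(u_j-u_0)^2+\bar\xi_j^2+\bar\xi_0^2\big].$$

Let $W_{lj}$ be the weight on label $j$ when the interpolant built from the other $M$ samples is evaluated at $u_l$. These weights are nonnegative, and $\sum_jW_{lj}=1$.

Suppose that sample $j$ lies in a tie class of size $m$. If $m\ge2$, it receives total weight $1$ from the rest of its class. Outside its class, it receives weight only from adjacent singleton classes, at most $1/m$ from each side. In all cases, $\sum_lW_{lj}\le2$.

The gaps between consecutive values of $u$ sum to at most $2$, and each gap is used from at most two sides. Therefore $\sum_{l,j}W_{lj}(u_l-u_j)^2\le8$. Exchangeability of the $M+1$ samples now gives

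$$\mathbb E\sum_jW_{0j}(u_j-u_0)^2\le\frac8{M+1},\qquad \mathbb E\sum_jW_{0j}\bar\xi_j^2\le\frac2{qN}.$$

Jensen's inequality yields Eq. (9). The learned readout differs from $u_a$ with probability at most $\delta$, and the squared error never exceeds $4$.

For part (b), write $G$ for the common response, which is odd. The conditional mean of an affine rule, given the state, lies in the span of $1$, $G(z)$, $G(c)$, and $G(s)$. By Jensen's inequality, its error is at least the squared $L^2$ distance from $z$ to this span.

The ensemble is invariant under $z\to-z$, so only $G(z)$ contributes to the projection. Since

$$G(\cos\theta)=(1-\eta/4)\cos\theta-(\eta/12)\cos3\theta,$$

the squared distance is

$$\frac12\,\frac{(\eta/12)^2}{(1-\eta/4)^2+(\eta/12)^2}\ge\frac{\eta^2}{288}.\qquad∎$$

### 2. Proof of Proposition 5

There are $4^n-2^{n+k}\ge4^n/2$ channels whose outcomes are fair coin flips. Fix a channel $i\in C_1$ and condition on its $MN$ outcomes. Each fair channel reproduces this record independently with probability $2^{-MN}$. If $MN\le2n-3$, at least one does so with probability at least $1-e^{-4}$.

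In that event, swapping the two channels leaves the data unchanged. A name-blind selector is then equally likely to return the correct set and the swapped set. Its failure probability is therefore at least $(1-e^{-4})/2>0.49$. ∎
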